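\documentclass[11pt,a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\SL}{\mathsf{SL}}
\newcommand{\bsr}{\mathsf{BSR}}
\newcommand{\fin}{\mathit{fin}}
\newcommand{\infi}{\mathit{inf}}
\newcommand{\safe}{\mathit{safe}}
\newcommand{\pspace}{\textsf{PSPACE}}
\newcommand{\emp}{\mathsf{emp}}
\newcommand{\alloc}{\mathsf{alloc}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\wt}{\mathsf{w}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\wand}{\mathrel{-\mkern-6mu*}}
\newcommand{\pto}{\hookrightarrow}
\newcommand{\I}{\mathcal{I}}
\newcommand{\hsz}{|\mathsf{h}|}
\newcommand{\usz}{|\mathsf{U}|}

\begin{document}

\title{On the Small Models of Bernays-Sch\"onfinkel-Ramsey Separation Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
This paper revisits the classification, due to Echenim, Iosif and Peltier,
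of the $\exists^*\forall^*$ fragment of Separation Logic with $k$ record
fields. According to it, satisfiability is undecidable for $k\geq2$, and
two restrictions on separating implications make it \pspace-complete, on
infinite and on finite universes respectively. We give short proofs of the
first two statements and of the underlying expressive completeness theorem.
The upper bound comes from a linear small model property, and needs neither
an elimination calculus for the separating connectives nor a translation
into first-order logic. The third statement, as formulated in February 2018,
is false for $k\geq2$: we show that the problem is undecidable. We prove
that statement for $k=1$ and, under one additional syntactic condition, for
every $k$, by the same argument as for infinite universes.
\end{abstract}

\section{Introduction}

Separation Logic \cite{IO01,Rey02} is an assertion language for programs
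that manipulate pointers. Its dialect $\SL^k$ speaks about finite heaps whose
cells have $k$ fields. Besides the classical connectives, it has a
\emph{separating conjunction} $*$, which splits the heap, and a
\emph{separating implication} or \emph{wand} $\wand$, which quantifies over
its extensions. A counterexample to an entailment between existential
formulae is a model of an $\exists^*\forall^*$ sentence. These sentences form
the Bernays-Sch\"onfinkel-Ramsey fragment $\bsr(\SL^k)$.

Echenim, Iosif and Peltier \cite{EIP18} state three theorems about this
fragment.
\begin{enumerate}
\item[(I)] Finite and infinite satisfiability are undecidable for
  $\bsr(\SL^k)$, if $k\geq2$.
\item[(II)] Infinite satisfiability is \pspace-complete for
  $\bsr^\infi(\SL^k)$, the sentences in which no positive wand contains a
  universal variable.
\item[(III)] Finite satisfiability is \pspace-complete for
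  $\bsr^\fin(\SL^k)$, the sentences with no positive wand.
\end{enumerate}
For the upper bounds, they rewrite the matrix into an exponentially large
disjunction of conjunctions of \emph{test formulae}. They follow polarities
and sizes through the rewriting, recognize the disjuncts in polynomial space,
and translate the result into first-order logic. Finite universes need a
further case analysis, based on so-called controlled structures.

We work on the models instead. In first-order logic, a model of an
$\exists^*\forall^*$ sentence can be cut down to any set that contains the
existential witnesses. With heaps, the obstacle is that a cell inside the set
may point outside it. Such a cell is lost in the cut, and its address becomes
free. Our main observation is that these cells can first be \emph{moved to
fresh addresses}. The restrictions on wands ensure that the move preserves
truth. After it, no pointer leaves the set, and the cut is harmless.

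\smallskip\noindent\textbf{Our contributions.}
\begin{enumerate}
\item We prove (I) and (II) in full (Theorems \ref{thm:undec} and
  \ref{thm:dec}), together with the expressive completeness of test formulae
  on finite and infinite universes (Theorem \ref{thm:expr}). The upper bound
  takes two structural inductions, one restriction of a model, and
  evaluation by exhaustive search.
\item Statement (III) cannot be proved for $k\geq2$, because the problem is
  undecidable (Theorem \ref{thm:undec}). We prove (III) for the remaining
  value $k=1$ (Theorem \ref{thm:one}). We also prove it for all $k$ under an
  additional condition on the antecedents of wands (Theorem \ref{thm:dec}).
\end{enumerate}
The only results used without proof are Savitch's theorem, the
\pspace-hardness of quantified boolean formulae and, as in \cite{EIP18}, an
undecidability theorem of Gurevich.

\smallskip\noindent\textbf{Related Work.}
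The closest work is \cite{EIP18}, which was followed by a conference paper
\cite{EIP19} and by a journal paper that adds uninterpreted predicates
\cite{EIP20}. Our definitions, and our refutation of (III), refer to the text
of February 2018. We have not compared them with the definitions in the later
papers. The test formulae below are those of \cite{EIP18}, and our proof of
(I) is a compact form of the reduction given there.

That a quantifier-free formula counts cells only up to a threshold was shown,
for infinite universes, by Yang \cite{Yang01} and by Calcagno, Yang and
O'Hearn \cite{CYO01}. The latter also derive a polynomial space evaluation
procedure and encode quantified boolean formulae. Lozes \cite{Lozes04}
obtained expressive completeness by this kind of argument; see \cite{DLM21}
for an axiomatic treatment. Section \ref{sec:qf} follows their method. To
cover finite universes, it counts the free locations as well, as
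\cite{EIP18} does.

Reynolds, Iosif and \c{S}erban \cite{RIS17} proposed to prune models directly
for all of $\bsr(\SL^k)$, a claim that (I) refutes. Lemma \ref{lem:move}
supplies the step that makes pruning sound on the restricted fragments.
Preservation under substructures containing a bounded \emph{core} is studied
for first-order logic in \cite{SAMKC12}, from which we borrow the term.
Finally, the \pspace-completeness of $\bsr(\SL^1)$, and the idea of
shortening lists to obtain it, are due to Echenim, Iosif and Peltier
\cite{EIP18b}. Their proof relies on the rewriting of \cite{EIP18}, so we
include one that does not.

\section{Preliminaries}

For $a,b\in\mathbb{N}\cup\{\infty\}$ and $t\in\mathbb{N}$, we write $a=_t b$
if $\min(a,t)=\min(b,t)$. Fix $k\geq1$. The quantifier-free formulae of
$\SL^k$ are
\[
\phi ::= \bot \mid \top \mid \emp \mid x\approx y \mid
x\mapsto(y_1,\dots,y_k) \mid \neg\phi \mid \phi\wedge\phi \mid
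\phi*\phi \mid \phi\wand\phi .
\]
The connectives $\vee$ and $\rightarrow$ are the usual abbreviations. The
letters $\phi$ and $\psi$ always denote quantifier-free formulae. We write
$\var(\phi)$ for the set of variables of $\phi$ and $\wt(\phi)\geq1$ for the
number of occurrences of atoms in $\phi$, and we put
\[ N(\phi) = 3\,\wt(\phi)+|\var(\phi)| . \]

A \emph{structure} $(U,s,h)$ consists of a nonempty countable \emph{universe}
$U$ of locations, a \emph{store} $s$ mapping variables to $U$, and a
\emph{heap} $h$, which is a finite partial map from $U$ to $U^k$. The
structure is finite or infinite according as $U$ is. We view $h$ as a subset
of $U^{k+1}$, whose elements are \emph{cells}, each with an \emph{address} in
$U$ and \emph{contents} in $U^k$. Locations in $\dom(h)$ are
\emph{allocated}, and the others are \emph{free}. Heaps are \emph{disjoint}
if their domains are, and $\uplus$ denotes their union in that case. The
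classical connectives have their usual meaning, and $(U,s,h)$ satisfies
\begin{itemize}
\item $\emp$ iff $h=\emptyset$;
\item $x\mapsto(y_1,\dots,y_k)$ iff $h=\{(s(x),s(y_1),\dots,s(y_k))\}$;
\item $\psi_1*\psi_2$ iff $h=h_1\uplus h_2$ for some heaps with
  $(U,s,h_i)\models\psi_i$, $i=1,2$;
\item $\psi_1\wand\psi_2$ iff $(U,s,h\uplus e)\models\psi_2$ for all heaps
  $e$ over $U$ that are disjoint from $h$ and such that
  $(U,s,e)\models\psi_1$.
\end{itemize}
We call $\psi_1$ the \emph{antecedent} of $\psi_1\wand\psi_2$. Polarities are
as in \cite{EIP18}. An occurrence of a subformula is \emph{neutral} if it lies
within the antecedent of some wand. Otherwise, it is \emph{positive} or
\emph{negative} according as it lies under an even or an odd number of
negations.

Since only satisfiability matters, we leave existential variables free. A
sentence of $\bsr(\SL^k)$ is then written $\forall Y.\,\phi$, with
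$Y\subseteq\var(\phi)$. The \emph{(in)finite satisfiability problem} is to
decide whether it has an (in)finite model.

\section{Test Formulae for $\SL^k$}

\begin{definition}
The \emph{test formulae} are the equalities $x\approx y$ and the following
formulae, where $\mathbf{y}=(y_1,\dots,y_k)$ and $n\in\mathbb{N}$:
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\text{notation} & \text{definition} & \text{true iff}\\[2pt]
x\pto\mathbf{y} & (x\mapsto\mathbf{y})*\top & h(s(x))=s(\mathbf{y})\\
\alloc(x) & (x\mapsto(x,\dots,x))\wand\bot & s(x)\in\dom(h)\\
\hsz\geq n & \top*\neg\emp*\dots*\neg\emp\ \ (n\text{ times}) & |h|\geq n\\
\hsz\geq\usz-n & (\hsz\geq n+1)\wand\bot & |U\setminus\dom(h)|\leq n
\end{array}
\]
\end{definition}
The last column is immediate, since $\psi\wand\bot$ says that no heap disjoint
from $h$ satisfies $\psi$.

\begin{definition}
Let $Z$ be a finite set of variables and $N\geq1$. For structures
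$\I=(U,s,h)$ and $\I'=(U',s',h')$, we write $\I\sim_{Z,N}\I'$ if
\begin{enumerate}
\item[(i)] both are finite or both are infinite;
\item[(ii)] they agree on all formulae $x\approx y$, $x\pto\mathbf{y}$ and
  $\alloc(x)$ over $Z$;
\item[(iii)] $|h|=_N|h'|$ and $|U\setminus\dom(h)|=_N|U'\setminus\dom(h')|$.
\end{enumerate}
\end{definition}

\section{From Quantifier-free $\SL^k$ to Test Formulae}\label{sec:qf}

\begin{lemma}\label{lem:equiv}
If $\var(\phi)\subseteq Z$, $N\geq N(\phi)$ and $\I\sim_{Z,N}\I'$, then
$\I\models\phi$ iff $\I'\models\phi$.
\end{lemma}
\begin{proof}
Rename locations so that $\I=(U,s,h)$ and $\I'=(U',s,h')$ have the same store
on $\var(\phi)$. Put $S=s(\var(\phi))$, $\Omega=U\setminus S$,
$\Omega'=U'\setminus S$ and $t=\wt(\phi)$. For $A\subseteq\Omega$ and
$A'\subseteq\Omega'$, write $A\simeq_p A'$ if $|A|=_p|A'|$ and
$|\Omega\setminus A|=_p|\Omega'\setminus A'|$. This relation is invariant
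under complementing both sets. For heaps $g$ over $U$ and $g'$ over $U'$,
write $g\simeq_p g'$ if
\[
\begin{gathered}
\dom(g)\cap S=\dom(g')\cap S,\qquad g\cap S^{k+1}=g'\cap S^{k+1},\\
\dom(g)\setminus S\ \simeq_p\ \dom(g')\setminus S .
\end{gathered}
\]
As $N\geq3t+|S|$, we have $h\simeq_{3t}h'$. Adding the allocated and the free
locations gives $|\Omega|=_{3t}|\Omega'|$.

\smallskip\noindent\emph{Claim.} Let $r=p+q\leq t$, and let $A\simeq_r A'$ be
finite sets. For every partition $A=B\uplus C$ there is a partition
$A'=B'\uplus C'$ with $B\simeq_p B'$ and $C\simeq_q C'$.

\smallskip
We use the following fact about natural numbers:
\[
\text{if } b+c=_{p+q}a', \text{ then } a'=b'+c' \text{ for some }
b'=_p b \text{ and } c'=_q c. \tag{$\star$}
\]
It is trivial if $b+c=a'$. Otherwise both are at least $p+q$. We then take
$b'=b$ if $b<p$, we take $c'=c$ if $c<q$, and we take $b'=p$ in the remaining
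case.

If $|\Omega\setminus A|\geq r$, then also $|\Omega'\setminus A'|\geq r$. The
complements of all parts then have at least $r$ elements, and $(\star)$ proves
the claim. Otherwise $|\Omega\setminus A|=|\Omega'\setminus A'|<t$, so
$|A|=_{2r}|A'|$. Now $(\star)$, with both thresholds equal to $r$, gives a
partition with $|B|=_r|B'|$ and $|C|=_r|C'|$. This suffices, because
$\Omega\setminus B=(\Omega\setminus A)\uplus C$, and likewise for $C$, $B'$
and $C'$. The claim is proved.

\smallskip
We show by induction on the subformula $\psi$ of $\phi$ that $(U,s,g)$ and
$(U',s,g')$ agree on $\psi$ whenever $g\simeq_{\wt(\psi)}g'$. Atoms and
boolean connectives are immediate. For the other connectives, put
$p=\wt(\psi_1)$, $q=\wt(\psi_2)$, $A=\dom(g)\setminus S$ and
$A'=\dom(g')\setminus S$. By symmetry, one direction suffices.

\smallskip\noindent\underline{$\psi=\psi_1*\psi_2$}. Given $g=g_1\uplus g_2$,
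divide the addresses of $g'$ in $S$ as those of $g$ are divided, and divide
$A'$ by the claim. This gives $g'=g_1'\uplus g_2'$ with $g_1\simeq_p g_1'$ and
$g_2\simeq_q g_2'$, and the induction hypothesis applies.

\smallskip\noindent\underline{$\psi=\psi_1\wand\psi_2$}. Let $e$ be disjoint
from $g$, and put $B=\dom(e)\setminus S$. There is a finite
$B'\subseteq\Omega'\setminus A'$ with $B\simeq_p B'$ and
$A\cup B\simeq_q A'\cup B'$. Indeed, in infinite universes any $B'$ of size
$|B|$ will do. In finite universes, apply the claim to
$\Omega\setminus A=B\uplus C$, and take the complements of $C$ and $C'$.

Define $e'$ on $(\dom(e)\cap S)\cup B'$ by keeping the cells of
$e\cap S^{k+1}$ and giving all other addresses contents outside $S^k$. Such
contents exist unless $\Omega'=\emptyset$, in which case $\Omega=\emptyset$
and none are needed. Then $e\simeq_p e'$ and $g\uplus e\simeq_q g'\uplus e'$.
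By induction, if $e$ refutes $\psi$ at $g$, then $e'$ refutes it at $g'$.
\qed
\end{proof}

\begin{theorem}\label{thm:expr}
On finite structures, and also on infinite structures, every quantifier-free
formula $\phi$ is equivalent to a boolean combination of test formulae over
$\var(\phi)$ with integer parameters at most $N(\phi)$.
\end{theorem}
\begin{proof}
In either case $\sim_{\var(\phi),N(\phi)}$ has finitely many classes, each
defined by a conjunction of such test formulae and their negations. By Lemma
\ref{lem:equiv}, $\phi$ defines a union of classes. \qed
\end{proof}

\subsection{A Decision Problem}

\begin{lemma}\label{lem:mc}
Given a sentence $\forall Y.\,\phi$, a number $r$ in unary, and a store $s$
and heap $h$ using only locations in $[1,r]$, one can decide in polynomial
space whether $(U,s,h)\models\forall Y.\,\phi$, both for $U=[1,r]$ and for
$U=\{1,2,\dots\}$.
\end{lemma}
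\begin{proof}
For $U=[1,r]$, follow the semantics recursively, trying in turn all values of
$Y$, all splits and all extensions. The depth is linear, and each level stores
a constant number of heaps of polynomial size.

For infinite $U$, the values of $Y$ can be taken in $[1,r+|Y|]$, by symmetry.
Put $N=N(\phi)$ and $S=s(\var(\phi))$. Suppose that a wand is evaluated at a
heap $g$, and that $s$ and $g$ use only locations in $[1,r']$. Then it suffices
to try extensions over $[1,r'+N]$. To see this, take any extension $e$, and
replace all contents outside $S^k$ by $(r'+1,\dots,r'+1)$. Of the cells with
address outside $S$, keep $N$, or all if there are fewer, and give them
addresses in $[r'+1,r'+N]$. By Lemma \ref{lem:equiv}, the resulting $e'$
satisfies the same subformulae of $\phi$ as $e$, and $g\uplus e'$ the same as
$g\uplus e$. Each nested wand thus adds only $N$ locations, and the recursion
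again runs in polynomial space. \qed
\end{proof}

\begin{remark}
The boolean combinations of Theorem \ref{thm:expr} are computable. Given a
structure, keep the set $S=s(\var(\phi))$, up to $N(\phi)$ further allocated
locations and up to $N(\phi)$ further free ones. Replace all contents outside
$S^k$ by a tuple of kept locations that is outside $S^k$, and add infinitely
many free locations if the structure was infinite. The result lies in the same
class, so it suffices to apply Lemma \ref{lem:mc} to finitely many structures.
\end{remark}

\section{Bernays-Sch\"onfinkel-Ramsey $\SL^k$}

We consider the two fragments of \cite{EIP18}, and a third one that repairs
(III).

\begin{definition}\label{def:safe}
Let $Y$ be a set of variables. A formula $\phi$ is
\begin{enumerate}
\item \emph{$\infi$-safe for $Y$} if no positive wand of $\phi$ contains a
  variable of $Y$;
\item \emph{$\fin$-safe for $Y$} if it has no positive wand and, for every
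  negative wand $\psi_1\wand\psi_2$ of $\phi$, either $\psi_1$ contains no
  variable of $Y$, or $\psi_1$, taken as a formula on its own, has no positive
  wand.
\end{enumerate}
A sentence $\forall Y.\,\phi$ belongs to $\bsr^\infi(\SL^k)$ if $\phi$ is
$\infi$-safe for $Y$, to $\bsr^\fin(\SL^k)$ if $\phi$ has no positive wand,
and to $\bsr^\safe(\SL^k)$ if $\phi$ is $\fin$-safe for $Y$.
\end{definition}
Thus $\bsr^\safe(\SL^k)$ omits a sentence of $\bsr^\fin(\SL^k)$ only if some
antecedent contains both a universal variable and a wand that is positive in
that antecedent. It retains the formulae $\neg(\psi\wand\bot)$, with $\psi$
arbitrary and $Y=\emptyset$, which \cite{EIP18} uses to capture
quantifier-free satisfiability.

\subsection{Undecidability of $\bsr(\SL^k)$}

Consider first-order sentences $\forall x.\,\beta$, where $\beta$ is a boolean
combination of equations between terms built from $x$, a constant $c$ and two
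unary function symbols $f_1,f_2$. It is undecidable whether such a sentence has
a finite model \cite{Gur76}, \cite[Theorem 4.1.8]{BGG97}.

\begin{theorem}\label{thm:undec}
Let $k\geq2$. Finite and infinite satisfiability are undecidable for
$\bsr(\SL^k)$. Finite satisfiability is undecidable even for
$\bsr^\fin(\SL^k)$.
\end{theorem}
\begin{proof}
Given $\beta$, let $T$ consist of $x$, $c$ and all subterms occurring in
$\beta$. Take a variable $z_\tau$ for each term $\tau$, and obtain $\beta'$
from $\beta$ by replacing each equation $\tau\approx\tau'$ with
$z_\tau\approx z_{\tau'}$. Below, a pair on the right of $\pto$ is padded to
length $k$ with variables that occur nowhere else. Let $\Phi$ be the formula
\[
\begin{gathered}
\alloc(z_c)\ \wedge\
\bigl(u\pto(v_1,v_2)\rightarrow\alloc(v_1)\wedge\alloc(v_2)\bigr)\\
\wedge\ \Bigl(\bigl(\textstyle\bigwedge_{\tau\in T}
z_\tau\pto(z_{f_1(\tau)},z_{f_2(\tau)})\bigr)\rightarrow\beta'\Bigr),
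\end{gathered}
\]
with all variables except $z_c$ universally quantified. The first two conjuncts
say that $\dom(h)$ is a finite algebra, in which $s(z_c)$ interprets $c$ and
the first two fields interpret $f_1$ and $f_2$. Every finite algebra arises in
this way, in any universe that contains it. The premise of the last conjunct
forces $s(z_x)\in\dom(h)$ and, by induction on $\tau\in T$, forces $s(z_\tau)$
to be the value of $\tau$ at $s(z_x)$. Moreover, it can be satisfied for every
value $s(z_x)\in\dom(h)$. So the last conjunct says that the algebra satisfies
$\forall x.\,\beta$. Hence $\Phi$ has a finite model iff it has an infinite
model iff $\forall x.\,\beta$ has a finite model.

For the last assertion, define
\[
\begin{aligned}
\theta(y) &= \neg\alloc(y)\wedge(\hsz\geq\usz-1),\\
\alloc'(y) &= \bigl(\neg\emp\wedge\neg(\theta(y)\wand\bot)\bigr)*\top .
\end{aligned}
\]
A heap satisfies $\theta(y)$ iff its domain is $U\setminus\{s(y)\}$. If $U$ is
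finite, such heaps exist, and they are disjoint from $h$ iff
$\dom(h)\subseteq\{s(y)\}$. The left operand of $*$ therefore says that
$\dom(h)=\{s(y)\}$, and $\alloc'(y)$ is equivalent to $\alloc(y)$ on finite
structures. In $\alloc'(y)$, the displayed wand is negative and the two wands
inside $\theta(y)$ are neutral. The only wands of $\Phi$ are its three
occurrences of $\alloc$, all positive. Replacing them with $\alloc'$ gives a
sentence of $\bsr^\fin(\SL^k)$ with the same finite models. \qed
\end{proof}

\begin{remark}
The last assertion contradicts Theorem 3 of \cite{EIP18}. The proof given
there assumes that every positive literal $\alloc(y)$ produced by the rewriting
is in disjunction with a constraint $\hsz<\usz-q\wedge\usz\geq r$, which
becomes true when the universe is enlarged. The first of these bounds is
obtained by subtracting from $\usz$ a lower bound on the size of the
antecedent's heap. When that lower bound has the form $\usz-n$, the term $\usz$
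cancels. For the antecedent $\theta(y)$, the disjunction becomes
$\alloc(y)\vee\hsz<1$, which enlarging the universe does not make true.
\end{remark}

\subsection{Two Decidable Fragments of $\bsr(\SL^k)$}

We treat $\bsr^\infi(\SL^k)$ and $\bsr^\safe(\SL^k)$ together. Fix
$\dagger\in\{\fin,\infi\}$. A \emph{$\dagger$-model} is a finite model if
$\dagger=\fin$, and an infinite one otherwise. Fix also a formula $\phi$, and
put $Z=\var(\phi)$ and $N=N(\phi)$.

\begin{definition}
Let $U\subseteq U'$ be universes, $s:Z\to U$ a store and $S=s(Z)$. A heap $h'$
over $U'$ is a \emph{$Y$-relocation} of a heap $h$ over $U$ if it results from
$h$ by moving zero or more cells to distinct addresses in $U'\setminus U$,
without changing their contents. Every moved cell must have contents outside
$S^k$, and its old address must lie outside $s(Z\setminus Y)$.
\end{definition}
For such a relocation, we have
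\begin{equation}\label{eq:reloc}
\begin{gathered}
|h|=|h'|,\qquad h\cap S^{k+1}=h'\cap S^{k+1},\qquad
\dom(h')\cap U\subseteq\dom(h),\\
\dom(h)\cap s(Z\setminus Y)=\dom(h')\cap s(Z\setminus Y).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:move}
Let $U\subseteq U'$ be both finite if $\dagger=\fin$ and both infinite if
$\dagger=\infi$, with $|U|\geq2N$, and let $s:Z\to U$. For every subformula
$\psi$ of $\phi$, every $Y$ and every $Y$-relocation $h'$ of a heap $h$:
\begin{enumerate}
\item[(a)] if $\psi$ is $\dagger$-safe for $Y$ and $(U,s,h)\models\psi$, then
  $(U',s,h')\models\psi$;
\item[(b)] if $\neg\psi$ is $\dagger$-safe for $Y$ and
  $(U,s,h)\not\models\psi$, then $(U',s,h')\not\models\psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $\psi$. Atoms are covered by (\ref{eq:reloc}), and
negation exchanges (a) and (b). For $\wedge$ and $*$, the operands inherit the
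safety assumption. For $*$, note also that the splits of $h$ and of $h'$
correspond bijectively, each part of $h'$ being a $Y$-relocation of the
corresponding part of $h$. It remains to consider $\psi=\psi_1\wand\psi_2$.

\smallskip\noindent(a) Safety forces $\dagger=\infi$ and
$\var(\psi)\subseteq Z\setminus Y$. By (\ref{eq:reloc}), we have
$(U,s,h)\sim_{Z\setminus Y,N}(U',s,h')$, and Lemma \ref{lem:equiv} applies.

\smallskip\noindent(b) Let $e$ be disjoint from $h$, with
$(U,s,e)\models\psi_1$ and $(U,s,h\uplus e)\not\models\psi_2$. Then $e$ is
disjoint from $h'$, and $h'\uplus e$ is a $Y$-relocation of $h\uplus e$. As
$\neg\psi_2$ is $\dagger$-safe for $Y$, induction gives
$(U',s,h'\uplus e)\not\models\psi_2$. So we are done if
$(U',s,e)\models\psi_1$, and this holds in two cases.
\begin{itemize}
\item If $e$ leaves at least $N$ locations of $U$ free, it holds by Lemma
  \ref{lem:equiv}. \emph{This case always applies when $\dagger=\infi$.}
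\item If $\psi_1$ has no positive wand, then $\psi_1$ is $\dagger$-safe for
  $\emptyset$, and it holds by induction, since $e$ is an
  $\emptyset$-relocation of itself.
\end{itemize}
Otherwise $\dagger=\fin$, $|e|\geq N$ and, by safety,
$\var(\psi_1)\subseteq Z\setminus Y$. Put $F=U\setminus\dom(h\uplus e)$. Extend
$e$ to a heap $e'$ with domain $U'\setminus(F\cup\dom(h'))$, giving the new
cells contents outside $S^k$. This is possible as $|S|<|U|$. The free locations
of $e$ and $e'$ are $F\uplus\dom(h)$ and $F\uplus\dom(h')$ respectively, and
those of $h\uplus e$ and $h'\uplus e'$ are $F$ in both cases. All four heaps
have at least $N$ cells, and no cell in $S^{k+1}$ has been added or removed.
With (\ref{eq:reloc}), this gives
\[
(U,s,e)\sim_{Z\setminus Y,N}(U',s,e')\quad\text{and}\quad
(U,s,h\uplus e)\sim_{Z,N}(U',s,h'\uplus e').
\]
By Lemma \ref{lem:equiv}, $e'$ witnesses $(U',s,h')\not\models\psi$. \qed
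\end{proof}

A \emph{core} of a model $(U,s,h)$ of $\forall Y.\,\phi$ is a set consisting of
$s(Z\setminus Y)$, of $N$ allocated locations and of $N$ free locations. If
there are fewer than $N$ locations of either kind, all of them are taken. A
core has at most $3N$ elements.

\begin{lemma}\label{lem:small}
If $\phi$ is $\dagger$-safe for $Y$ and $\forall Y.\,\phi$ has a
$\dagger$-model, then it has one whose store and heap lie within a set of at
most $3(k+1)N$ locations. If $\dagger=\fin$, this set is the whole universe.
\end{lemma}
\begin{proof}
Let $(U,s,h)$ be a $\dagger$-model. We may assume that $|U|\geq2N$. Choose a
core $C$, and let $C^+$ consist of $C$ and of all locations in the contents of
cells with address in $C$. Then $|C^+|\leq3(k+1)N$. If $\dagger=\fin$, put
$V=C^+$. If $\dagger=\infi$, let $V$ consist of $C^+$ and of the infinitely
many locations that occur nowhere in $h$. The heap $g=h\cap V^{k+1}$ uses only
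locations in $C^+$. We show that $(V,s,g)\models\forall Y.\,\phi$.

Let $D$ be the set of allocated locations in $V$ whose contents lie outside
$V^k$. It is disjoint from $C$. Move the cells at $D$ to fresh addresses, call
the resulting heap $h'$, and let $U'$ be $U$ together with these addresses. Now
give the variables of $Y$ arbitrary values in $V$, and still write $s$ for the
store. Since $s(Z)\subseteq V$ and $s(Z\setminus Y)\subseteq C$, the heap $h'$
is a $Y$-relocation of $h$. By Lemma \ref{lem:move}, $(U',s,h')\models\phi$.

By Lemma \ref{lem:equiv}, it remains to check that
$(U',s,h')\sim_{Z,N}(V,s,g)$. Condition (i) is clear. Condition (ii) holds
because the cells of $h'$ with address in $V$ are exactly those of $g$. For
(iii), we have $|h'|=|h|=_N|g|$, since $g\subseteq h$ contains all cells with
address in $C$. Finally, with $F=U\setminus\dom(h)$, the free locations of the
two structures are $F\uplus D$ and $(F\cap V)\uplus D$, and
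$|F|=_N|F\cap V|$ since $C\subseteq V$. \qed
\end{proof}

\begin{theorem}\label{thm:dec}
For every $k\geq1$, infinite satisfiability for $\bsr^\infi(\SL^k)$ and finite
satisfiability for $\bsr^\safe(\SL^k)$ are \pspace-complete.
\end{theorem}
\begin{proof}
For membership, guess a model as in Lemma \ref{lem:small}, check it by Lemma
\ref{lem:mc}, and apply Savitch's theorem \cite{Sav70}.

For hardness, take a closed prenex quantified boolean formula $\gamma$ with
distinct variables $p_1,\dots,p_n$, writing $\forall$ as $\neg\exists\neg$.
Deciding its truth is \pspace-hard \cite{SM73}. Let $\kappa_i$ be
$x_i\mapsto(x_i,\dots,x_i)$. Define a translation that commutes with the
boolean connectives by
\[
\widehat{p_i}=\kappa_i*\top,\qquad
\widehat{\exists p_i.\,\delta}=(\emp\vee\kappa_i)*\widehat{\delta}.
\]
A model of $\kappa_1*\dots*\kappa_n$ has $n$ cells, and its subheaps encode
valuations, with $p_i$ true iff the $i$-th cell is present. That cell is still
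present when the quantifier on $p_i$ is reached, and the quantifier chooses
whether to remove it. So $(\kappa_1*\dots*\kappa_n)\wedge\widehat{\gamma}$ has a
$\dagger$-model iff $\gamma$ is true. This formula contains no wand, and thus
lies in all the fragments of Definition \ref{def:safe}. \qed
\end{proof}

\subsection{The Case of One Record Field}

For $k=1$, statement (III) holds as it stands, and even without any restriction
on wands \cite{EIP18b}.

\begin{theorem}\label{thm:one}
Finite satisfiability is \pspace-complete for $\bsr^\fin(\SL^1)$ and for
$\bsr(\SL^1)$.
\end{theorem}
\begin{proof}
Hardness was just shown. For membership, it suffices by Lemma \ref{lem:mc} to
bound the size of a smallest finite model $(U,s,h)$ of $\forall Y.\,\phi$. Let
$C$ be a core and $m=|Y|$, and view heaps as directed graphs.

There is no structure $(V,s,g)$ with $C\subseteq V\subsetneq U$ and
$\dom(g)=\dom(h)\cap V$ that has the following property: for every
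$M\subseteq V$ with $|M|\leq m$, some injection $\iota:C\cup M\to U$ fixes $C$
pointwise and preserves allocation and edges in both directions. Indeed, for
any values of $Y$ in $V$, we could take $M=s(Y)$ and obtain
$(V,s,g)\sim_{Z,N}(U,\iota\circ s,h)$. By Lemma \ref{lem:equiv}, $(V,s,g)$
would be a smaller model. We apply this twice.

First, every location is reachable from $C$. Otherwise, restrict $h$ to the set
$V$ of reachable locations, and take the identity for $\iota$. So every
location outside $C$ has a predecessor. As there are at most $|U|$ edges, at
most $|C|$ locations outside $C$ have more than one. Adding these to $C$ gives
a set $K$ with $|K|\leq6N$.

Second, there is no path $\ell_0\to\dots\to\ell_{m+2}$ of distinct locations
outside $K$. Otherwise, obtain $(V,s,g)$ by deleting $\ell_{m+1}$ and
redirecting its only predecessor $\ell_m$ to $\ell_{m+2}$. A set $M$ as above
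misses some $\ell_j$ with $0\leq j\leq m$. Let $\iota$ send $\ell_i$ to
$\ell_{i+1}$ for $j<i\leq m$ and fix the other locations. This is a bijection
from $V\setminus\{\ell_j\}$ to $U\setminus\{\ell_j,\ell_{j+1}\}$ that fixes $C$
and preserves allocation. It also preserves edges in both directions, because
the only edges of $h$ entering $\ell_{j+1},\dots,\ell_{m+1}$ are those of the
path.

Every location is therefore reached from $K$ in at most $m+2$ steps, and
$|U|\leq6N(m+3)$. \qed
\end{proof}

\section{Conclusions and Future Work}

The decidability of $\bsr^\infi(\SL^k)$ rests on two facts about heaps.
Quantifier-free formulae count only up to a linear threshold, and safe formulae
stay true when cells pointing to unnamed locations are moved to fresh
addresses. On finite universes, the second fact can fail if an antecedent
describes an almost total heap that avoids a universal variable. This makes
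$\bsr^\fin(\SL^k)$ undecidable for $k\geq2$, while the condition defining
$\bsr^\safe(\SL^k)$ restores \pspace-completeness. That condition is
sufficient, and we do not claim that it is the weakest possible. Finding larger
natural classes of harmless antecedents is left open.

\end{document}
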